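\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\X{\mathbf{X}}
\def\bL{\boldsymbol{\Lambda}}
\def\br{\mathbf{r}}
\def\bc{\mathbf{c}}
\def\cR{\mathcal{R}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\KL{D_{\mathrm{KL}}}
\def\mar{\mathrm{mar}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
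\allowdisplaybreaks

\begin{document}

\title[Optimal scaling limit of Sinkhorn-rescaled random matrices]
{Optimal scaling limit of Sinkhorn-rescaled random matrices\\
via cut-norm stability of static Schr\"odinger bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random matrices, matrix scaling, Sinkhorn algorithm, Schr\"odinger bridge, cut norm, central limit theorem}
\subjclass[2020]{60B20, 60F05, 49Q22}

\begin{abstract}
Duan, Lyu and Powell proved that a random matrix with independent entries, rescaled to have prescribed margins, converges to a static Schr\"odinger bridge. Their theorem requires sub-exponential entries, smooth margins, bounded cost, and expected mass much larger than $n^{3/2}\sqrt{\log n}$. We prove convergence without these hypotheses. Beyond convergence of the data, it suffices that the limiting bridge exists and that the row and column sums obey a law of large numbers. For Poisson and Bernoulli entries this means mass much larger than $n$, which is the optimal threshold. For smooth margins and bounded cost we find the optimal rate, assuming only two moments. For dense matrices it is $1/n$, in place of $\sqrt{(\log n)/n}$. At this scale the error is Gaussian, with an explicit mean that need not vanish.

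The main tool is a stability theorem for diagonal rescaling in the cut norm, which places no condition on the perturbed kernel. It gives Lipschitz dependence of the bridge on its margins and reference measure. It also shows that Sinkhorn's algorithm converges in total variation whenever the bridge exists and is absolutely continuous with respect to the product of its margins.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Matrix scaling and static Schr\"odinger bridges}

Let $\br\in\R^m_{>0}$ and $\bc\in\R^n_{>0}$ have the same sum $N$. A nonnegative $m\times n$ matrix $\X$ is \emph{scalable} if multiplying its rows and columns by positive numbers can produce row sums $\br$ and column sums $\bc$. The resulting matrix is unique and is denoted by $\X^{\br,\bc}$. Sinkhorn's algorithm computes it by fitting the rows and the columns in turn.

The continuous counterpart starts from probability measures $\mu,\nu$ and a reference probability measure $\cR$ on the product space. The \emph{static Schr\"odinger bridge} (SSB) for $(\mu,\nu;\cR)$ is the coupling $\pi$ of $\mu$ and $\nu$ that minimizes $\KL(\pi\Vert\cR)$. We say that it \emph{exists} if some coupling has finite relative entropy. The minimum is then attained at a unique coupling \cite{Csi75}.

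\subsection*{The scaling limit of rescaled random matrices}

Suppose that $\X$ has independent entries and mean $\bL$, and view matrices as histograms on $[0,1]^2$. Duan, Lyu and Powell \cite[Thm.~2.16]{DLP26a} showed that if the normalized margins and means converge in $L^1$, then $\X^{\br,\bc}/N$ converges to the SSB of the limiting data. They assume $m\asymp n$, uniformly sub-exponential entries, two-sided bounds on the normalized margins and means, and
\begin{equation}\label{eq:eps}
\eps_*:=\frac{n^{3/2}\sqrt{\log n}}{\|\bL\|_1}\longrightarrow0 .
\end{equation}
Against a bounded test function, their error bound has three terms: $\eps_*$, the square root of the $L^1$ error of the margins, and the Hellinger error of the means. This leaves three questions, which we answer here.
\begin{description}
\item[Q1] Which of these hypotheses does the scaling limit need?
\item[Q2] What is the true rate of convergence?
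\item[Q3] What is the limiting law of the error?
\end{description}

\subsection*{From uniform bounds to level sets}

The approach of \cite{Lan22,DLP26a} is to show that every scaling factor of $\X$ is close to the corresponding factor of $\bL$. A single exceptional row can make this false without affecting the limit. We use instead the following observation. Suppose $Q_{ij}=e^{a_i-b_j}A_{ij}$, and split the rows and columns according to whether $a_i$, respectively $b_j$, exceeds a level $t$. Then $Q\ge A$ on one off-diagonal block and $Q\le A$ on the other. As a result, the mass of $|Q-A|$ on these two blocks is at most the difference between the margins of $Q$ and $A$. A bounded number of well-chosen levels turns out to control all of $\|Q-A\|_1$.

\subsection{Organization}
Section \ref{sec:results} states the results, and Section \ref{sec:related} compares them with earlier work. The deterministic statements are proved in Section \ref{sec:stab}, and those on random matrices in Section \ref{sec:random}.

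\section{Statement of results}\label{sec:results}

\subsection{Overview of results}

Our three main theorems correspond to Q1--Q3.

\smallskip\noindent\emph{Scaling limit.} Convergence holds with finite means only, and with no condition on the cost, the smoothness of the margins, or the aspect ratio (Theorem \ref{thm:limit}).

\smallskip\noindent\emph{Optimal rate.} For smooth margins and bounded cost, the stochastic error is at most of order $\sqrt{v/(mn)}+v/(m\wedge n)$, where $v$ is the largest relative variance of an entry. The deterministic error is linear in the $L^1$ errors of the data (Theorem \ref{thm:rate}).

\smallskip\noindent\emph{Fluctuations.} The first stochastic term is a Gaussian fluctuation and the second is a deterministic bias. We compute both (Theorem \ref{thm:clt}).

\smallskip
We first state the stability and concentration estimates on which these rest.

\subsection{Stability of rescalings and of the static Schr\"odinger bridge}

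Let $\Omega=\Omega_r\times\Omega_c$ be a product of standard Borel spaces. For a finite signed measure $\sigma$ on $\Omega$, let $\sigma_r,\sigma_c$ be its margins, let $\|\sigma\|_1$ be the total mass of $|\sigma|$, and put $\langle g,\sigma\rangle=\int g\,d\sigma$. The cut norm \cite{FK99} and the margin seminorm are
\[
\|\sigma\|_\square=\sup_{S,T}|\sigma(S\times T)|,\qquad \|\sigma\|_\mar=\|\sigma_r\|_1+\|\sigma_c\|_1 .
\]
For bounded $f_1,f_2\ge0$, the Hahn decomposition and the layer-cake formula give
\begin{equation}\label{eq:norms}
\|\sigma\|_\mar\le4\|\sigma\|_\square,\qquad
\|(f_1\otimes f_2)\sigma\|_\square\le(\sup f_1)(\sup f_2)\|\sigma\|_\square .
\end{equation}

The set $\cD(A)$ of \emph{rescalings} of a finite nonnegative measure $A$ is the $\|\cdot\|_1$-closure of the measures $e^{\alpha\oplus\beta}A$ with $\alpha,\beta$ bounded and measurable. Here $(\alpha\oplus\beta)(x,y)=\alpha(x)+\beta(y)$, and we call such functions \emph{additive}. The set $\cD(A)$ contains every finite measure $(f_1\otimes f_2)A$ with $0\le f_1,f_2<\infty$. To see this, replace $f_i$ by $(f_i\wedge j)+1/j$ and let $j\to\infty$, using $f_1\otimes f_2+3$ as a dominating function.

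For a probability measure $P$ with margins $\mu,\nu$, define
\[
\omega_P(t)=\sup\{P(B):(\mu\otimes\nu)(B)\le t\}.
\]
If $P\ll\mu\otimes\nu$, then $\omega_P(t)\to0$ as $t\to0$.

\begin{theorem}[Cut-norm stability of rescalings]\label{thm:stab}
Let $P$ be a probability measure on $\Omega$ with margins $\mu,\nu$. Let $A$ be any finite nonnegative measure, let $Q\in\cD(A)$, and put
\[
\Delta=\|A-P\|_\square+\|Q-P\|_\mar .
\]
\begin{enumerate}
\item[(i)] For every integer $j\ge2$, we have $\|Q-A\|_1\le10j\Delta+2\omega_P(1/j)$.
\item[(ii)] If either $P\le L\,\mu\otimes\nu$ or $P\ge L^{-1}\mu\otimes\nu$, then $\|Q-A\|_1\le480L\Delta$.
\end{enumerate}
\end{theorem}

The measure $A$ has to be close to $P$ only in the cut norm. This matters for random matrices, which are typically close to their means in the cut norm but not in $\|\cdot\|_1$. The linear dependence on $L$ under the upper bound on $P$ is optimal (Example \ref{ex:cycle}).

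\begin{theorem}[Total stability of the SSB]\label{thm:total}
Suppose that the SSB $\pi$ for $(\mu,\nu;\cR)$ exists and $\pi\ll\mu\otimes\nu$. Let $\|\cdot\|_*$ be either $\|\cdot\|_1$ or $\|\cdot\|_\square$.
\begin{enumerate}
\item[(i)] Let $\cR_k$ be finite nonnegative measures and $Q_k\in\cD(\cR_k)$. If $\|\cR_k-\cR\|_*\to0$ and $\|Q_k-\pi\|_\mar\to0$, then $\|Q_k-\pi\|_*\to0$. This applies in particular when $Q_k$ is an SSB with reference $\cR_k$.
\item[(ii)] Suppose that $\pi\le L\,\mu\otimes\nu$, and that $\pi=(f_1\otimes f_2)\cR$ with $f_1,f_2>0$ and $(\sup f_1)(\sup f_2)\le H$. Whenever the SSB $\pi'$ for $(\mu',\nu';\cR')$ exists,
\[
\|\pi'-\pi\|_*\le481L\bigl(\|\mu'-\mu\|_1+\|\nu'-\nu\|_1+H\|\cR'-\cR\|_*\bigr).
\]
\end{enumerate}
\end{theorem}

A \emph{row step} of Sinkhorn's algorithm with target $(\mu,\nu)$ replaces a finite measure $Q$ by $f(x)Q$, where $f$ is the density of the absolutely continuous part of $\mu$ with respect to $Q_r$. For a matrix, this fits the nonzero rows and leaves the zero rows alone. Column steps are defined in the same way, and the algorithm alternates between the two.

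\begin{corollary}[Convergence of Sinkhorn's algorithm]\label{cor:sinkhorn}
If the SSB $\pi$ for $(\mu,\nu;\cR)$ exists and $\pi\ll\mu\otimes\nu$, then the Sinkhorn iterates started at $\cR$ converge to $\pi$ in total variation.
\end{corollary}

\subsection{Concentration of Sinkhorn-rescaled random matrices}\label{sec:conc}

From now on, $\X$ has independent, nonnegative, integrable entries and mean $\bL\ne0$. Let $\cS$ be the event that $\X$ is scalable to $(\br,\bc)$. Matrices are measures on $[m]\times[n]$, so the notation above applies to them.

Put $\xi_{ij}=\X_{ij}/\bL_{ij}$, with $\xi_{ij}=1$ if $\bL_{ij}=0$. Let $v_{ij}=\Var(\xi_{ij})$ and $v=\max_{i,j}v_{ij}$. When $\bL$ is scalable, write
\[
p=\frac{\br}{N},\qquad q=\frac{\bc}{N},\qquad P=\frac{\bL^{\br,\bc}}{N},\qquad A_{ij}=P_{ij}\xi_{ij},\qquad Q=\frac{\X^{\br,\bc}}{N}\ \text{ on }\cS .
\]
Thus $NA$ is the comparison model of \cite{Lan22,DLP26a}, obtained by applying the scaling factors of $\bL$ to $\X$. Let $\cH$ be the set of pairs $I\subseteq[m]$, $J\subseteq[n]$ with $p(I)+q(J)\ge1$.

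\begin{assumption}[Regular bridge]\label{as:reg}
The matrix $\bL$ is scalable. For some $L\ge1$ and all $i,j$,
\[
L^{-1}\le mp_i\le L,\qquad L^{-1}\le nq_j\le L,\qquad P_{ij}\le Lp_iq_j ,
\]
and $P(I\times J)\ge L^{-1}p(I)q(J)$ for all $(I,J)\in\cH$.
\end{assumption}

This assumption allows $\bL$ to have zeros. By Lemma \ref{lem:cost}, it holds with $L=\max(\delta^{-1},e^{4K})$ under the following condition from \cite{DLP26a}.

\begin{assumption}[Smooth margins and bounded cost]\label{as:cost}
For some $\delta>0$ and $K\ge0$, all the numbers $mp_i$ and $nq_j$ lie in $[\delta,\delta^{-1}]$, and
\[
e^{-K}p_iq_j\le\bL_{ij}/\|\bL\|_1\le e^Kp_iq_j\qquad\text{for all }i,j.
\]
\end{assumption}

For a test matrix $g$, let $h=g-\Pi g$, where $\Pi$ is the orthogonal projection of $L^2(P)$ onto the additive functions. We set $h=0$ off the support of $P$.

\begin{theorem}[Linearization and concentration]\label{thm:conc}
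Under Assumption \ref{as:reg} there are $c,C>0$, depending only on $L$, such that the following hold.
\begin{enumerate}
\item[(i)] Let $\vartheta=\min\{\Prob(\X_{ij}>0):\bL_{ij}>0\}$. Then $\vartheta\ge1/(1+v)$ and
\[
\Prob(\cS^c)\le4(m+n)e^{-c\vartheta(m\wedge n)}.
\]
\item[(ii)] For every $g\in\R^{m\times n}$ with $\|g\|_\infty\le1$,
\begin{align*}
\E\bigl[\,|\langle g,Q-P\rangle-\langle h,A-P\rangle|\,;\,\cS\bigr]&\le\frac{Cv}{m\wedge n},\\
\E\bigl[\,|\langle g,Q-P\rangle|\,;\,\cS\bigr]&\le C\Bigl(\sqrt{\frac v{mn}}+\frac v{m\wedge n}\Bigr).
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Scaling limit of Sinkhorn-rescaled random matrices}

Consider a sequence $(\X_k,\bL_k,\br_k,\bc_k)$ of sizes $m_k\times n_k$. We identify a matrix with the measure on $[0,1]^2$ that spreads each entry uniformly over its grid cell, and we treat vectors likewise. This preserves $\|\cdot\|_1$, $\|\cdot\|_\square$ and $\|\cdot\|_\mar$, and it commutes with Sinkhorn steps. Put
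\[
\mu_k=\br_k/N_k,\qquad \nu_k=\bc_k/N_k,\qquad \cR_k=\bL_k/\|\bL_k\|_1 .
\]
The limits $\mu,\nu,\cR$ below are probability measures with Lebesgue densities.

\begin{theorem}[Scaling limit without regularity]\label{thm:limit}
Suppose that
\[
\|\mu_k-\mu\|_1+\|\nu_k-\nu\|_1+\|\cR_k-\cR\|_\square\to0,
\]
that the SSB $\pi$ for $(\mu,\nu;\cR)$ exists, and that
\begin{equation}\label{eq:lln}
\E\|\X_k-\bL_k\|_\mar=o(\|\bL_k\|_1).
\end{equation}
Fix any integers $t_k\to\infty$. Let $Q_k=\X_k^{\br_k,\bc_k}/N_k$ if $\X_k$ is scalable. Otherwise let $Q_k$ be the $t_k$-th Sinkhorn iterate of $\X_k$ with target $(\mu_k,\nu_k)$. Then
\[
\|Q_k-\pi\|_\square\to0\quad\text{in probability}.
\]
If also $\|\cR_k-\cR\|_1\to0$, then $\langle g,Q_k-\pi\rangle\to0$ in probability for every $g\in L^\infty([0,1]^2)$. Both conclusions remain true if $Q_k$ is always taken to be the $t_k$-th iterate.
\end{theorem}

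\begin{remark}[Scope and sharpness]
Condition \eqref{eq:lln} concerns only the row and column sums. It holds if the $\xi_{ij}$ have a fixed law with mean one, the densities of $\cR_k$ are uniformly bounded above, and $m_k,n_k\to\infty$. This follows from the $L^1$ law of large numbers and \eqref{eq:compare} below.

If $\Var(\X_{ij})\le\bL_{ij}$, as for Poisson and Bernoulli entries, then Cauchy--Schwarz gives
\[
\E\|\X-\bL\|_\mar\le(\sqrt m+\sqrt n)\|\bL\|_1^{1/2}.
\]
So \eqref{eq:lln} holds as soon as $\|\bL\|_1/(m+n)\to\infty$. This threshold cannot be lowered. An $n\times n$ matrix with Poisson$(d/n)$ entries has a fraction $e^{-d}+o_{\Prob}(1)$ of zero rows, and each of its rescalings is at least this far from the uniform bridge in the cut norm.
\end{remark}

For the quantitative statements, put
\[
\Delta_k=\|\mu_k-\mu\|_1+\|\nu_k-\nu\|_1+\|\cR_k-\cR\|_1 .
\]

\begin{theorem}[Optimal rate in the scaling limit]\label{thm:rate}
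Suppose that $\Delta_k\to0$ and that Assumption \ref{as:cost} holds with $\delta,K$ independent of $k$. Then the SSB $\pi$ for $(\mu,\nu;\cR)$ exists, and the following hold for $\|g\|_\infty\le1$.
\begin{enumerate}
\item[(i)] For every $k$,
\[
\E\bigl[\,|\langle g,Q_k-\pi\rangle|\,;\,\cS_k\bigr]\le C_{\delta,K}\Bigl(\sqrt{\frac{v_k}{m_kn_k}}+\frac{v_k}{m_k\wedge n_k}+\Delta_k\Bigr).
\]
\item[(ii)] Assume also, as in \cite[Thm.~2.16]{DLP26a}, that $m_k\asymp n_k\to\infty$, that \eqref{eq:eps} holds, and that $\E|\X_{ij}-\bL_{ij}|^l\le\frac{l!}2\sigma^2R^{l-2}$ for all $l\ge2$, with $\sigma,R$ fixed. Fix $D>0$. For all large $k$, with probability at least $1-n_k^{-D}$, the matrix $\X_k$ is scalable and
\[
|\langle g,Q_k-\pi\rangle|\le C\Bigl(\frac{\eps_*}{\sqrt{n_k}}+\frac{v_k}{n_k}+\Delta_k\Bigr)
\le C'\Bigl(\frac{\eps_*}{\sqrt{n_k}}+\frac{\eps_*^2}{\log n_k}+\Delta_k\Bigr).
\]
The constants depend only on $\delta,K,\sigma,R,D$ and the bounds on $m_k/n_k$.
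\end{enumerate}
\end{theorem}

Part (ii) can be compared term by term with \cite[Thm.~2.16]{DLP26a}. The stochastic error is now $o(\eps_*)$, the square root on the margin error is gone, and $\|\cR_k-\cR\|_1$ is at most twice the Hellinger distance. If the means are of order one and the data are sampled from Lipschitz functions, part (i) gives the rate $1/n$ in place of $\sqrt{(\log n)/n}$.

\subsection{Fluctuation of Sinkhorn-rescaled random matrices}

In the setting of Theorem \ref{thm:rate}, let $W,\rho_r,\rho_c$ be the densities of $\pi,\mu,\nu$, and let $P_k=\bL_k^{\br_k,\bc_k}/N_k$. For bounded $g$, let $h_\infty$ be $g$ minus its $L^2(\pi)$-projection onto the additive functions.

\begin{theorem}[Gaussian fluctuations and bias]\label{thm:clt}
Suppose that $\Delta_k\to0$ and that Assumption \ref{as:cost} holds uniformly in $k$. Suppose that $n_k\to\infty$, $m_k/n_k\to\gamma\in(0,\infty)$ and $0<v_k=o(n_k/\log n_k)$. Assume that the step functions with values $v_{ij}/v_k$ converge in $L^1$ to a function $\varsigma$, and that the Lindeberg condition
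\begin{equation}\label{eq:lind}
\cL_k:=\max_{i,j}\frac1{v_k}\,\E\Bigl[(\xi_{ij}-1)^2\min\Bigl(1,\frac{|\xi_{ij}-1|}{n_k(1\wedge\sqrt{v_k})}\Bigr)\Bigr]\longrightarrow0
\end{equation}
holds. Then $\Prob(\cS_k)\to1$, and for every $g\in L^\infty([0,1]^2)$,
\[
\sqrt{m_kn_k}\,\langle g,Q_k-P_k\rangle=\sqrt{v_k}\,Z_k-v_k\,\mathfrak b(g)+o_{\Prob}\bigl(\sqrt{v_k}+v_k\bigr).
\]
Here $Z_k$ converges in law to $\mathcal N(0,\Sigma(g))$, and
\[
\Sigma(g)=\iint h_\infty^2W^2\varsigma\,dx\,dy,\qquad
\mathfrak b(g)=\iint h_\infty W^2\varsigma\,\Bigl(\frac{\sqrt\gamma}{\rho_r(x)}+\frac1{\sqrt\gamma\,\rho_c(y)}\Bigr)dx\,dy .
\]
In particular, if $v_k\to v_\infty\in(0,\infty)$, then $\sqrt{m_kn_k}\,\langle g,Q_k-P_k\rangle$ converges in law to $\mathcal N\bigl(-v_\infty\mathfrak b(g),\,v_\infty\Sigma(g)\bigr)$.
\end{theorem}

Condition \eqref{eq:lind} holds if the $\xi_{ij}$ have a fixed law with finite positive variance. It also holds if each $\xi_{ij}$ is a Poisson variable divided by its mean. In that case $\E|\xi_{ij}-1|^3\le C(v^{3/2}+v^2)$, so $\cL_k\le C(1+v_k)/n_k$.

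\begin{example}[Both stochastic terms are needed]
Take $m=n$ even, uniform margins and $\bL\equiv1$, so that $\Delta_k=0$ and $W=1$. Let $g=1$ on the two diagonal quadrants of $[0,1]^2$ and $g=-1$ on the other two. Put $\varsigma=(3+g)/4$, and let $\X_{ij}$ be $v\varsigma_{ij}$ times a Poisson variable with mean $1/(v\varsigma_{ij})$. Then $h_\infty=g$, $\Sigma(g)=3/4$ and $\mathfrak b(g)=1/2$. Hence Theorem \ref{thm:rate}(i) is sharp up to a constant for every positive sequence $v=o(n/\log n)$. When $v\to\infty$, the bias dominates the fluctuation.
\end{example}

\section{Background and related work}\label{sec:related}

\subsection{Stability of entropic optimal transport}
The closest results to Theorem \ref{thm:total} are \cite[Thms.~2.1--2.3]{DLP26a}. They assume that both costs are bounded and give Hellinger estimates, which are H\"older-$\frac12$ in the margins. For bounded costs, Lipschitz dependence of the potentials on the margins is known in several norms \cite{LSPC19,CL20}, and Eckstein and Nutz \cite{EN22} give Wasserstein and cost-perturbation estimates. The new features of Theorems \ref{thm:stab} and \ref{thm:total} are the cut norm, the absence of any condition on the perturbed problem, and the sufficiency of a one-sided bound on the unperturbed bridge.

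\subsection{Convergence of Sinkhorn's algorithm}
The margins of the Sinkhorn iterates converge by a classical entropy identity \cite{Csi75,Rus95,Nut21}. Convergence of the iterates themselves on general spaces was proved by R\"uschendorf \cite{Rus95} under additional hypotheses. Nutz and Wiesel \cite{NW23} proved it for continuous costs $\kappa\ge0$ such that $e^{t\kappa}\in L^1(\mu\otimes\nu)$ for some $t>0$. We follow their strategy of deducing convergence from stability. Corollary \ref{cor:sinkhorn} needs no continuity or exponential integrability, and it allows infinite costs.

\subsection{Scaling of random matrices and expanders}
Landa \cite{Lan22} proved uniform concentration of the scaling factors for entries bounded above and below, and \cite{DLP26a} extended this to sub-exponential entries. Uniform bounds under spectral or combinatorial expansion appear in \cite{RSZ16,KLR21,He26}. The proofs of Rudelson, Samorodnitsky and Zeitouni \cite{RSZ16} and of He \cite{He26} also work with level sets of the scaling factors. We do not bound the factors uniformly, and we do not address the spectral results of \cite{DLP26a}.

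Several of our tools are borrowed. Testing an equation against a monotone truncation of its solution is a standard device for elliptic equations \cite{Sta65}. Lemma \ref{lem:second} uses the usual proof of Cheeger's inequality \cite{SJ89}. Lemma \ref{lem:cut} is a variant of an estimate of Gittens and Tropp \cite{GT14}, with essentially their proof.

\subsection{Central limit theorems}
The central limit theorem in \cite{DLP26a} fixes the dimensions and averages many copies of $\X$. Limit theorems for empirical entropic transport, such as \cite{GLN22}, put the randomness in the margins. The closest result to Theorem \ref{thm:clt} is in the later paper \cite{DLP26b}, which treats Poisson matrices \emph{conditioned} on their margins. The same projected test function appears there, with limiting variance $\iint h_\infty^2W$. For rescaled matrices the variance depends on the noise profile, and there is also the bias $\mathfrak b(g)$.

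\section{Proof of stability for static Schr\"odinger bridges}\label{sec:stab}

\subsection{Preliminaries}

The first two lemmas are standard; see \cite{Leo14,Nut21}. We include proofs of the versions we need.

\begin{lemma}\label{lem:dual}
If the SSB $\pi$ for $(\mu,\nu;\cR)$ exists, then $\pi\in\cD(\cR)$.
\end{lemma}

\begin{proof}
After Borel isomorphisms, we may assume that $\Omega_r$ and $\Omega_c$ are compact metric spaces. For finite signed measures $\sigma,\sigma'$, let $V(\sigma,\sigma')$ be the infimum of $\KL(Q\Vert\cR)$ over probability measures $Q$ with these margins, where $\inf\emptyset=\infty$. The function $V$ is convex. It is weak-$*$ lower semicontinuous, because its sublevel sets are continuous images of the compact sublevel sets of $\KL(\cdot\Vert\cR)$. By the Gibbs variational principle, its conjugate at a pair of continuous functions $(\alpha,\beta)$ is $\log\int e^{\alpha\oplus\beta}d\cR$. The Fenchel--Moreau theorem gives
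\[
\KL(\pi\Vert\cR)=\sup_{\alpha,\beta}\Bigl(\int\alpha\oplus\beta\,d\pi-\log\int e^{\alpha\oplus\beta}d\cR\Bigr).
\]
Take a pair within $\eps$ of the supremum, and shift $\alpha$ so that $A=e^{\alpha\oplus\beta}\cR$ has mass one. Then $\KL(\pi\Vert A)\le\eps$, and Pinsker's inequality gives $\|\pi-A\|_1\le\sqrt{2\eps}$.
\end{proof}

\begin{lemma}\label{lem:cost}
Suppose $e^{-K}\mu\otimes\nu\le\cR\le e^K\mu\otimes\nu$. Then the SSB exists and equals $(f_1\otimes f_2)\cR$ with $e^{-3K}\le f_1\otimes f_2\le e^{3K}$. In particular, $e^{-4K}\mu\otimes\nu\le\pi\le e^{4K}\mu\otimes\nu$.
\end{lemma}

\begin{proof}
Since $\cR\sim\mu\otimes\nu$ and $\KL(\mu\otimes\nu\Vert\cR)<\infty$, the SSB exists and has this product form with positive finite factors \cite[Thm.~2.1]{Nut21}. The constraints on the two margins and on the total mass show that each of
\[
f_1(x)\int f_2\,d\nu,\qquad f_2(y)\int f_1\,d\mu,\qquad\int f_1\,d\mu\int f_2\,d\nu
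\]
lies in $[e^{-K},e^K]$, after a modification on null sets. Multiply the first two and divide by the third.
\end{proof}

Now let $Q=e^{a(x)-b(y)}A$ with $a,b$ bounded, and let $\phi:\R\to\R$ be bounded and nondecreasing. The product of $\phi(a)-\phi(b)$ and $e^{a-b}-1$ is nonnegative. Therefore
\begin{equation}\label{eq:key}
\int|\phi(a)-\phi(b)|\,d|Q-A|=\int\phi(a)\,d(Q-A)_r-\int\phi(b)\,d(Q-A)_c .
\end{equation}
For a finite set $G\subset\R$, put
\[
B_G=\bigcup_U\{a\in U\}\times\{b\in U\},
\]
where $U$ runs over the $|G|+1$ components of $\R\setminus G$.

\begin{lemma}[Mass crossing finitely many levels]\label{lem:level}
We have $|Q-A|(B_G^c)\le|G|\,\|Q-A\|_\mar$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:key} with $\phi=\sum_{t\in G}\sgn(\cdot-t)$, where $\sgn0=0$, so that $|\phi|\le|G|$. Off $B_G$, the closed interval between $a$ and $b$ meets $G$. Hence $|\phi(a)-\phi(b)|\ge1$ there unless $a=b$. The measure $|Q-A|$ vanishes on $\{a=b\}$.
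\end{proof}

\subsection{Stability of rescalings}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stab}}]
Both sides of each inequality are continuous in $Q$ for $\|\cdot\|_1$. We may therefore assume that $Q=e^{a-b}A$ with $a,b$ bounded. Put
\[
M=\|Q-A\|_\mar,\qquad \epsilon=\|A-P\|_\square .
\]
By \eqref{eq:norms}, $M+\epsilon\le5\Delta$. Moreover,
\begin{equation}\label{eq:pos}
\|Q-A\|_1=2(A-Q)^+(\Omega)+(Q-A)(\Omega)\le2(A-Q)^+(\Omega)+M .
\end{equation}
The $j$-quantiles of $a$ are the numbers $\inf\{t:\mu(a\le t)\ge l/j\}$ for $1\le l<j$. An open interval $U$ containing none of them satisfies $\mu(a\in U)\le1/j$. The $j$-quantiles of $b$ are defined using $\nu$.

\smallskip
(i) Let $G$ be the set of $j$-quantiles of $a$. Then $B_G$ is a disjoint union of at most $j$ rectangles, and $(\mu\otimes\nu)(B_G)\le1/j$. Hence
\[
(A-Q)^+(B_G)\le A(B_G)\le\omega_P(1/j)+j\epsilon .
\]
Lemma \ref{lem:level} gives $(A-Q)^+(B_G^c)\le(j-1)M$. By \eqref{eq:pos}, $\|Q-A\|_1\le2j(M+\epsilon)+2\omega_P(1/j)$.

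\smallskip
(ii) Necessarily $L\ge1$. Take $(j,\theta)=(\lceil2L\rceil,\frac12)$ under the upper bound on $P$, and $(j,\theta)=(2,\frac1{2L})$ under the lower bound. In both cases $j/\theta\le6L$, and
\begin{equation}\label{eq:escape}
P(S\times T^c)\ge\theta\mu(S)\qquad\text{for all $S$ and all $T$ with }\nu(T)\le1/j .
\end{equation}
The same holds with the two coordinates exchanged.

Let $G$ consist of the $j$-quantiles of both $a$ and $b$, so that $1\le|G|\le2j-2$. Put $\psi(t)=1-e^{-\dist(t,G)}$. We first show that $a$ and $b$ are concentrated near $G$. Off $B_G$ we have $|a-b|\ge\dist(a,G)$, and hence $|e^{a-b}-1|\ge\psi(a)$. Lemma \ref{lem:level}, \eqref{eq:norms} and \eqref{eq:escape} give
\[
2jM\ge\int_{B_G^c}\psi(a)\,dA=\sum_U\int_{\{a\in U\}\times\{b\notin U\}}\psi(a)\,dA\ge\theta\int\psi(a)\,d\mu-2j\epsilon .
\]
Adding the corresponding estimate for $b$, we obtain
\begin{equation}\label{eq:near}
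\int\psi(a)\,d\mu+\int\psi(b)\,d\nu\le\frac{4j}\theta(M+\epsilon).
\end{equation}

Next, let $G'$ consist of $G$ and the midpoints between consecutive points of $G$. Then $|G'|\le4j-5$. On $B_{G'}$, the numbers $a$ and $b$ have the same nearest point in $G$ and lie on the same side of it. So $|a-b|\le\max(\dist(a,G),\dist(b,G))$ there, and consequently $(1-e^{a-b})^+\le\psi(a)+\psi(b)$. Using Lemma \ref{lem:level} off $B_{G'}$, and then \eqref{eq:norms} and \eqref{eq:near}, we get
\[
(A-Q)^+(\Omega)\le|G'|M+\int\bigl(\psi(a)+\psi(b)\bigr)dA\le(4j-5)M+2\epsilon+\frac{4j}\theta(M+\epsilon).
\]
By \eqref{eq:pos}, $\|Q-A\|_1\le16(j/\theta)(M+\epsilon)\le480L\Delta$.
\end{proof}

\begin{example}\label{ex:cycle}
View a cycle of length $2n\ge4$ as a bipartite graph on $n$ rows and $n$ columns. Let $A=P$ be uniform on its edges, so that $P\le L\,\mu\otimes\nu$ with $L=n/2$. Let $a$ and $b$ be $t$ times the graph distance to a fixed vertex, and let $Q=e^{a-b}A$. Each edge is multiplied by $e^{\pm t}$, so $\|Q-A\|_1=t+O(t^2)$ as $t\downarrow0$. To first order, the margins change only at the fixed vertex and its antipode, by $t/n$ each. Thus $\|Q-A\|_1/\Delta\to L$.
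\end{example}

\subsection{Stability of bridges and of Sinkhorn's algorithm}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:total}}]
(i) Fix $\eps>0$. By Lemma \ref{lem:dual}, there are bounded $\alpha,\beta$ with $\|e^{\alpha\oplus\beta}\cR-\pi\|_1\le\eps$. Put $A_k=e^{\alpha\oplus\beta}\cR_k$. Then $\cD(A_k)=\cD(\cR_k)$, and $\limsup_k\|A_k-\pi\|_*\le\eps$ by \eqref{eq:norms}. Theorem \ref{thm:stab}(i) gives
\begin{equation}\label{eq:QA}
\limsup_k\|Q_k-A_k\|_1\le10j\eps+2\omega_\pi(1/j).
\end{equation}
Hence $\limsup_k\|Q_k-\pi\|_*\le(10j+1)\eps+2\omega_\pi(1/j)$. Let $\eps\to0$ and then $j\to\infty$. The statement about bridges follows from Lemma \ref{lem:dual}.

(ii) Put $A=(f_1\otimes f_2)\cR'$, so that $\|A-\pi\|_*\le H\|\cR'-\cR\|_*$. Since $f_1,f_2>0$, Lemma \ref{lem:dual} gives $\pi'\in\cD(\cR')\subseteq\cD(A)$. Apply Theorem \ref{thm:stab}(ii) with $P=\pi$ and $Q=\pi'$, and use the triangle inequality.
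\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:sinkhorn}}]
Let $Q^0=\cR,Q^1,\dots$ be the iterates, all of which lie in $\cD(\cR)$. Suppose that $Q^t$ is a probability measure with $\KL(\pi\Vert Q^t)<\infty$, and that the next step is a row step. Then $\mu\ll Q^t_r$, so $Q^{t+1}_r=\mu$. The chain rule for relative entropy gives
\[
\KL(\pi\Vert Q^{t+1})=\KL(\pi\Vert Q^t)-\KL(\mu\Vert Q^t_r).
\]
Column steps are symmetric. By induction, all these entropies are finite and the decrements are summable. Pinsker's inequality gives $\|Q^t-\pi\|_\mar\to0$. Now apply Theorem \ref{thm:total}(i) with $\cR_k=\cR$.
\end{proof}

\begin{lemma}\label{lem:steps}
\textup{(i)} A Sinkhorn step does not increase $\|Q_r-\mu\|_1+\|Q_c-\nu\|_1$.

\textup{(ii)} Suppose that $\|Q_k-Q\|_\square\to0$, $\|\mu_k-\mu\|_1\to0$ and $\mu\ll Q_r$. Then the row step of $Q_k$ with target $\mu_k$ converges in the cut norm to the row step of $Q$ with target $\mu$. The same holds for column steps.
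\end{lemma}

\begin{proof}
(i) Let $Q'$ be the result of a row step. Then $\mu-Q'_r$ is the singular part of $\mu$ with respect to $Q_r$. Hence $\|Q_r-\mu\|_1=\|Q-Q'\|_1+\|Q'_r-\mu\|_1$. The column error grows by at most $\|Q-Q'\|_1$.

(ii) Write the two steps as $f_kQ_k$ and $fQ$. For fixed $j$, we have $(f\wedge j)Q_k\to(f\wedge j)Q$ in the cut norm by \eqref{eq:norms}. Moreover,
\[
\|f_kQ_k-(f\wedge j)Q_k\|_1\le\|\mu_k-(f\wedge j)(Q_k)_r\|_1\longrightarrow\|\mu-(f\wedge j)Q_r\|_1 .
\]
The limit equals $\|fQ-(f\wedge j)Q\|_1$, which tends to zero as $j\to\infty$.
\end{proof}

\section{Proofs for Sinkhorn-rescaled random matrices}\label{sec:random}

\subsection{Proofs of concentration results}

In this subsection Assumption \ref{as:reg} is in force, $\ell=m\wedge n$, and $C$ depends only on $L$. The matrix $hP=(h_{ij}P_{ij})$ has zero margins, by the definition of $h$. Since $Q$ and $P$ have the same margins and $Q\ll P$ almost surely,
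\begin{equation}\label{eq:gh}
\langle g,Q-P\rangle=\langle h,Q-P\rangle\qquad\text{on }\cS .
\end{equation}

\begin{lemma}\label{lem:proj}
We have $\|h\|_\infty\le961L\|g\|_\infty$.
\end{lemma}

\begin{proof}
Let $y$ be additive. Apply Theorem \ref{thm:stab}(ii) with $A=P$ and $Q=e^{ty}P$, divide by $t$, and let $t\downarrow0$. This gives $\|yP\|_1\le480L\|yP\|_\mar$. If $y=\Pi u$, then $\|yP\|_\mar=\|uP\|_\mar\le2\|uP\|_1$. So $\Pi$ has norm at most $960L$ on $L^1(P)$. Being self-adjoint, it obeys the same bound on $L^\infty(P)$.
\end{proof}

The connectivity of $A$ enters through its \emph{defect}
\[
\eta=\max_{(I,J)\in\cH}\Bigl(\tfrac18P(I\times J)-A(I\times J)\Bigr).
\]
The pair $(\emptyset,[n])$ shows that $\eta\ge0$. The defect involves only lower tails of sums of nonnegative variables, so two moments are enough for exponential bounds.

\begin{lemma}\label{lem:defect}
Let $c=1/(32L^5)$. Then
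\[
\Prob(\eta>0)\le4(m+n)e^{-c\ell/(1+v)},\qquad\E\eta\le Cv/\ell .
\]
If $\eta=0$, then $A$ is scalable to $(p,q)$.
\end{lemma}

\begin{proof}
We may assume $0<v<\infty$. Suppose that $t_*>0$ satisfies
\begin{equation}\label{eq:laplace}
\E e^{-t\xi_{ij}}\le e^{-t/4}\qquad\text{for all $i,j$ and }0\le t\le t_* .
\end{equation}
Put $\tau=t_*mn/L^3$, so that $\tau P_{ij}\le t_*$. Take $(I,J)\in\cH$ with $I,J\neq\emptyset$. Set $(S,T)=(I,J^c)$ if $q(J)\ge\frac12$, and $(S,T)=(I^c,J)$ otherwise. In both cases $p(I)q(J)\ge\frac14(p(S)+q(T))$. By independence and Assumption \ref{as:reg},
\[
\E e^{\tau(P(I\times J)/8-A(I\times J))}\le e^{-\tau P(I\times J)/8}\le e^{-\tau(p(S)+q(T))/(32L)}\le e^{-ct_*\ell(|S|+|T|)} .
\]
Each pair $(S,T)$ arises at most twice, and $(\emptyset,\emptyset)$ does not arise. So these expectations sum to at most $2(e^z-1)$, where $z=(m+n)e^{-ct_*\ell}$. Markov's inequality gives
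\[
\Prob(\eta>0)\le\min\bigl(1,2(e^z-1)\bigr)\le4z .
\]
Also $\E e^{\tau\eta}\le2e^z-1\le e^{2z}$, so Jensen's inequality gives
\begin{equation}\label{eq:Eeta}
\E\eta\le\frac{2z}\tau\le\frac{4L^3}{t_*\ell}\,e^{-ct_*\ell}.
\end{equation}

Since $\E e^{-t\xi_{ij}}\le1-t+t^2(1+v)/2$, the value $t_*=1/(1+v)$ satisfies \eqref{eq:laplace}. This proves the probability bound. It also proves the expectation bound when $v\ge1/25$.

Let $v<1/25$ and $t_*=2\log(1/v)\ge1$. Chebyshev's inequality gives
\[
\E e^{-t_*\xi_{ij}}\le4v+e^{-t_*/2}=5v\le\sqrt v=e^{-t_*/4},
\]
and \eqref{eq:laplace} follows by Jensen's inequality. If $2c\ell\ge1$, then \eqref{eq:Eeta} gives $\E\eta\le4L^3v/\ell$. If $2c\ell<1$, we use
\[
\eta\le\sum_{i,j}P_{ij}\bigl(\tfrac18-\xi_{ij}\bigr)^+\le\sum_{i,j}P_{ij}(\xi_{ij}-1)^2,
\]
which gives $\E\eta\le v\le v/(2c\ell)$.

Finally, by \cite[Thm.~4.1]{MS69}, a nonnegative matrix is scalable to $(p,q)$ if each of its nonempty zero submatrices $I\times J$ has $p(I)+q(J)<1$. The matrix $A$ has this property when $\eta=0$.
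\end{proof}

Let $V$ be the disjoint union of the rows and the columns. Give it the weights $w_i=p_i$ and $w_j=q_j$, and let $\|\cdot\|_w$ be the norm of $L^2(V,w)$. In the rest of the paper, the index $i$ denotes a row and $j$ a column, unless stated otherwise. For matrices $u$ and $B$, define a function $s^u(B)$ on $V$ by
\[
s^u_i(B)=\frac1{p_i}\sum_ju_{ij}(B_{ij}-P_{ij}),\qquad s^u_j(B)=\frac1{q_j}\sum_iu_{ij}(B_{ij}-P_{ij}).
\]
Put $\chi_u(B)=\|s^u(B)\|_w$. For $u\equiv1$, the values of $s^1(B)$ are the relative errors of the margins of $B$.

\begin{lemma}[Second-order stability]\label{lem:second}
Let $\eta'\ge0$, and let $B$ be a nonnegative matrix with $B(I\times J)\ge\frac1{32}P(I\times J)-\eta'$ for all $(I,J)\in\cH$. Suppose that $Q_{ij}=e^{a_i-b_j}B_{ij}$ has margins $(p,q)$. If $\|h\|_\infty\le1$ and $hP$ has zero margins, then
\[
|\langle h,Q-B\rangle|\le C\Bigl(\chi_1(B)^2+\eta'+\chi_h(B)\sqrt{\chi_1(B)^2+\eta'}\Bigr).
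\]
\end{lemma}

\begin{proof}
The total weight of $V$ is $2$. Subtract a weighted median from the function $(a,b)$ on $V$, which does not change $Q$. The sets where this function is positive and where it is negative then each have weight at most $1$. Let $\phi$ be truncation to $[-1,1]$, and put $f_i=\phi(a_i)$, $f_j=\phi(b_j)$. Write $\chi=\chi_1(B)$ and
\[
F=\|f\|_w,\qquad\cE=\sum_{i,j}B_{ij}(f_i-f_j)^2,\qquad\cG=\sum_{i,j}B_{ij}(f_i^2+f_j^2).
\]

\smallskip
\textbf{Step 1: Energy bound.} We have $|e^t-1|\ge\frac25\min(|t|,2)$ for all $t$. So \eqref{eq:key} and Cauchy--Schwarz give the first inequality below. The second follows from $\cG=\sum_Vw(1+s^1(B))f^2$ and $f^2\le|f|$:
\begin{equation}\label{eq:energy}
\cE\le\tfrac52\chi F,\qquad\cG\le F^2+\chi F .
\end{equation}

\smallskip
\textbf{Step 2: Bound on $F$.} Let $S\subseteq[m]$ and $T\subseteq[n]$ have total weight $x=p(S)+q(T)\le1$. If $p(S)\ge q(T)$, then $(S,T^c)\in\cH$ and $p(S)q(T^c)\ge x/4$. Otherwise the same is true of $(S^c,T)$. Hence
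\[
B(S\times T^c)+B(S^c\times T)\ge\frac x{128L}-\eta' .
\]
Apply this to the subsets $\{f|f|>t\}$ and $\{f|f|<-t\}$ of $V$, and integrate over $t\in(0,1)$. We obtain
\[
\frac{F^2}{128L}-2\eta'\le\sum_{i,j}B_{ij}\bigl|f_i|f_i|-f_j|f_j|\bigr|\le\sum_{i,j}B_{ij}|f_i-f_j|\,(|f_i|+|f_j|)\le\sqrt{2\cE\cG}.
\]
If $F\ge\chi$, then the right side is at most $\sqrt{10\chi F^3}$ by \eqref{eq:energy}. In that case either $F^2\le512L\eta'$ or $F\le10(256L)^2\chi$. Using \eqref{eq:energy} again, we conclude that in all cases
\begin{equation}\label{eq:FEG}
F^2+\cE+\cG\le C(\chi^2+\eta').
\end{equation}

\smallskip
\textbf{Step 3: Linearization.} We claim that
\begin{equation}\label{eq:lin}
\sum_{i,j}\bigl|Q_{ij}-B_{ij}(1+f_i-f_j)\bigr|\le2\cE+F^2+3\cG .
\end{equation}
The pairs with $|a_i|,|b_j|\le1$ contribute at most $2\cE$, since $|e^t-1-t|\le2t^2$ for $|t|\le2$. Because $Q$ has margins $(p,q)$, the other pairs have $Q$-mass at most $p(|a|>1)+q(|b|>1)\le F^2$. On those pairs, $|1+f_i-f_j|\le3\le3(f_i^2+f_j^2)$. This proves \eqref{eq:lin}.

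Since $hP$ has zero margins,
\[
\Bigl|\sum_{i,j}h_{ij}B_{ij}(f_i-f_j)\Bigr|=\Bigl|\sum_ip_if_is^h_i(B)-\sum_jq_jf_js^h_j(B)\Bigr|\le F\chi_h(B).
\]
Combining this with \eqref{eq:FEG} and \eqref{eq:lin} proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conc}}]
(i) Cauchy--Schwarz gives $\Prob(\xi_{ij}>0)\ge1/(1+v)$. Apply Lemma \ref{lem:defect} to the variables $\mathbf 1(\xi_{ij}>0)/\Prob(\xi_{ij}>0)$ in place of $\xi_{ij}$. Their largest variance is $1/\vartheta-1$. The resulting matrix has the same zeros as $\X$. So if its defect vanishes, then $\X$ satisfies the criterion of \cite{MS69} quoted above.

(ii) By Lemma \ref{lem:proj}, we may assume $\|h\|_\infty\le1$ after dividing $g$ by $961L$. We have $P_{ij}/p_i\le L^2/n$, $P_{ij}/q_j\le L^2/m$ and $P_{ij}\le L^3/(mn)$. For $u\in\{1,h\}$, independence therefore gives
\begin{equation}\label{eq:var}
\max_{x\in V}\E\,s^u_x(A)^2\le\frac{L^2v}\ell,\qquad\E\langle h,A-P\rangle^2\le\frac{L^3v}{mn}.
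\end{equation}
On $\cS$, identity \eqref{eq:gh} and Lemma \ref{lem:second} with $B=A$ and $\eta'=\eta$ give
\begin{equation}\label{eq:master}
|\langle g,Q-P\rangle-\langle h,A-P\rangle|\le C\bigl(\chi_1(A)^2+\chi_h(A)^2+\eta\bigr).
\end{equation}
Take expectations, and use \eqref{eq:var} and Lemma \ref{lem:defect}.
\end{proof}

\subsection{Proofs of scaling limit results}

If $z_l$ are independent centered variables and $|u_l|\le1$, then
\begin{equation}\label{eq:compare}
\E\Bigl|\sum_lu_lz_l\Bigr|\le2\,\E\Bigl|\sum_lz_l\Bigr| .
\end{equation}
Indeed, convexity reduces this to $u_l=\pm1$. By Jensen's inequality, the $L^1$ norm of any subsum of the $z_l$ is at most that of the full sum.

\begin{lemma}\label{lem:cut}
Let $Z$ be a matrix with independent centered entries. Then
\[
\E\|Z\|_\square\le2\,\E\|Z\|_\mar,\qquad\E|\langle g,Z\rangle|\le\|g\|_\infty\,\E\|Z\|_\mar .
\]
\end{lemma}

\begin{proof}
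The second bound follows from \eqref{eq:compare} and $2|\sum_{i,j}Z_{ij}|\le\|Z\|_\mar$.

For the first, put $Z_j(S)=\sum_{i\in S}Z_{ij}$, so that $\|Z\|_\square\le\max_S\sum_j|Z_j(S)|$. For each $S$, Jensen's inequality gives $\sum_j\E|Z_j(S)|\le\E\|Z_c\|_1$. Let $\sigma_j$ be independent uniform signs. Symmetrization and the contraction principle \cite[Sec.~11.3]{BLM13} give
\begin{align*}
\E\max_S\sum_j\bigl(|Z_j(S)|-\E|Z_j(S)|\bigr)&\le2\,\E\max_S\sum_j\sigma_j|Z_j(S)|\le2\,\E\max_S\sum_j\sigma_jZ_j(S)\\
&=2\sum_i\E\Bigl(\sum_j\sigma_jZ_{ij}\Bigr)^+=\sum_i\E\Bigl|\sum_j\sigma_jZ_{ij}\Bigr| .
\end{align*}
By \eqref{eq:compare}, the last expression is at most $2\,\E\|Z_r\|_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:limit}}]
The measure $\pi$ has a Lebesgue density, and it is carried by the set where the densities of $\mu$ and $\nu$ are both positive. Hence $\pi\ll\mu\otimes\nu$.

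Put $\widetilde\cR_k=\X_k/\|\bL_k\|_1$. By Lemma \ref{lem:cut} and \eqref{eq:lln}, $\E\|\widetilde\cR_k-\cR\|_\square\to0$. Convergence in probability can be checked along subsequences, so we may assume that $\|\widetilde\cR_k-\cR\|_\square\to0$ almost surely.

Let $Q_k^t$ be the Sinkhorn iterates of $\widetilde\cR_k$ with target $(\mu_k,\nu_k)$. For $t\ge1$ they agree with those of $\X_k$. Let $Q^t$ be the iterates of $\cR$ with target $(\mu,\nu)$. The proof of Corollary \ref{cor:sinkhorn} shows that $\mu\ll Q^t_r$ and $\nu\ll Q^t_c$. By Lemma \ref{lem:steps}(ii) and induction, $\|Q^t_k-Q^t\|_\square\to0$ for each fixed $t$. Lemma \ref{lem:steps}(i) then gives
\[
\limsup_k\|Q_k^{t_k}-\pi\|_\mar\le\|Q^t-\pi\|_\mar\qquad\text{for every }t,
\]
and the right side tends to zero as $t\to\infty$. The exact rescaling, when it exists, has margins $(\mu_k,\nu_k)$. So under either definition, $Q_k\in\cD(\widetilde\cR_k)$ and $\|Q_k-\pi\|_\mar\to0$. Theorem \ref{thm:total}(i) gives $\|Q_k-\pi\|_\square\to0$.

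Now suppose that $\|\cR_k-\cR\|_1\to0$, and let $\|g\|_\infty\le1$. Choose $\eps,\alpha,\beta$ as in the proof of Theorem \ref{thm:total}(i), and put $A_k=e^{\alpha\oplus\beta}\widetilde\cR_k$. Then
\[
|\langle g,Q_k-\pi\rangle|\le\|Q_k-A_k\|_1+\bigl|\langle ge^{\alpha\oplus\beta},\widetilde\cR_k-\cR\rangle\bigr|+\eps .
\]
The middle term tends to zero in mean, by $\|\cR_k-\cR\|_1\to0$ and Lemma \ref{lem:cut} applied to the cell averages of $ge^{\alpha\oplus\beta}$. The first term satisfies \eqref{eq:QA} almost surely. Choosing the integer $j$ in \eqref{eq:QA} large and then $\eps$ small completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate}}]
The bounds $e^{-K}\mu_k\otimes\nu_k\le\cR_k\le e^K\mu_k\otimes\nu_k$ pass to the $L^1$ limit, so Lemma \ref{lem:cost} applies to $(\mu,\nu;\cR)$. The histogram of $P_k$ is the SSB for $(\mu_k,\nu_k;\cR_k)$. Indeed, $\log(dP_k/d\cR_k)$ is bounded and additive, so $\KL(\cdot\Vert\cR_k)-\KL(\cdot\Vert P_k)$ is constant on couplings. Theorem \ref{thm:total}(ii) therefore gives
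\begin{equation}\label{eq:det}
\|P_k-\pi\|_1\le481e^{7K}\Delta_k .
\end{equation}
Part (i) follows by applying Theorem \ref{thm:conc}(ii) to the matrix of cell averages of $g$.

For (ii), drop the index $k$ and normalize $\|h\|_\infty\le1$ as before. Put $\lambda=\|\bL\|_1/(mn)$. Then $\bL_{ij}\asymp\lambda$ and $\eps_*\asymp\lambda^{-1}\sqrt{(\log n)/n}$. Also $v\le C/\lambda^2$, so $v/n\le C\eps_*^2/\log n$. In particular $(1+v)\log n=o(n)$, and Lemma \ref{lem:defect} gives $\Prob(\eta>0)=o(n^{-D})$.

We use Bernstein's inequality \cite[Thm.~2.10]{BLM13}. For deterministic coefficients $d_{ij}$, it states that with probability at least $1-2e^{-t}$,
\[
\Bigl|\sum_{i,j}d_{ij}(\X_{ij}-\bL_{ij})\Bigr|\le\sigma\Bigl(2t\sum_{i,j}d_{ij}^2\Bigr)^{1/2}+Rt\max_{i,j}|d_{ij}| .
\]
Each $s^u_x(A)$ has $O(n)$ coefficients of size $O(1/(n\lambda))$. The sum $\langle h,A-P\rangle$ has $O(n^2)$ coefficients of size $O(1/(n^2\lambda))$. Take $t=(D+2)\log n$. Outside an event of probability $O(n^{-D-1})$, we get
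\[
\max_{u\in\{1,h\}}\max_{x\in V}|s^u_x(A)|\le C_1\eps_*,\qquad|\langle h,A-P\rangle|\le C_1\eps_*/\sqrt n .
\]

Independent variables $Y_i\in[0,b]$ satisfy $\E e^{Y_i/b}\le e^{2\E Y_i/b}$, and hence
\[
\Prob\Bigl(\sum_iY_i\ge2\sum_i\E Y_i+bt\Bigr)\le e^{-t}.
\]
Apply this to $Y_i=p_i\min(s^u_i(A)^2,C_1^2\eps_*^2)$, and separately to the columns. By \eqref{eq:var}, outside an event of probability $O(n^{-D-1})$,
\[
\chi_1(A)^2+\chi_h(A)^2\le C\Bigl(\frac vn+\frac{\eps_*^2\log n}n\Bigr)\le C\Bigl(\frac vn+\frac{\eps_*}{\sqrt n}\Bigr).
\]
Now combine \eqref{eq:master} and \eqref{eq:det}.
\end{proof}

\subsection{Proofs of fluctuation results}

To find the bias, we correct the rows and columns of $A$ once, by explicit factors. Lemma \ref{lem:second} then shows that all further corrections are negligible.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:clt}}]
We drop the index $k$. Let $h$ be the matrix associated in Section \ref{sec:conc} with the cell averages of $g$. By Lemma \ref{lem:proj} we may assume $\|h\|_\infty\le1$. By Lemma \ref{lem:defect}, $\Prob(\eta=0)\to1$, and so $\Prob(\cS)\to1$.

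Put $\epsilon=\sqrt{v/n}\to0$ and $\zeta_{ij}=\xi_{ij}-1$. Abbreviate $s^u=s^u(A)$ and $s=s^1$, where $u\in\{1,h\}$ throughout. Let $\bar t$ denote the truncation of $t$ to $[-\frac12,\frac12]$, and put $\Psi(t)=t^2\min(1,|t|)$. Note that
\begin{equation}\label{eq:trunc}
|t-\bar t|\le2|t\bar t|,\qquad(t\bar t)^2\le\Psi(t).
\end{equation}
Define
\[
B_{ij}=A_{ij}(1-\bar s_i)(1-\bar s_j),\qquad y^u_i=\frac1{p_i}\sum_ju_{ij}A_{ij}\bar s_j .
\]
The estimates for rows below are uniform in $i$, and they hold for columns by symmetry.

\smallskip
\textbf{Step 1: $\E\Psi(s^u_i)=o(\epsilon^2)$.} Write $s^u_i=\sum_jz_j$, where the $z_j=u_{ij}P_{ij}\zeta_{ij}/p_i$ are independent and centered, with $|z_j|\le C|\zeta_{ij}|/n$. The function $\Psi_0(t)=t\min(1,|t|)$ satisfies
\[
|\Psi_0(t+z)-\Psi_0(t)|\le2|z|\bigl(|t|+\min(1,|z|)\bigr).
\]
Since $z_j$ is independent of $s^u_i-z_j$, the bounds \eqref{eq:var} and \eqref{eq:lind} give
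\begin{align*}
\E\Psi(s_i^u)&=\sum_j\E\bigl[z_j\bigl(\Psi_0(s^u_i)-\Psi_0(s^u_i-z_j)\bigr)\bigr]\\
&\le2\sum_j\Bigl(\E z_j^2\;\E|s^u_i-z_j|+\E\bigl[z_j^2\min(1,|z_j|)\bigr]\Bigr)\le C\epsilon^2(\epsilon+\cL).
\end{align*}

\smallskip
\textbf{Step 2: $\E(y^u_i)^2=o(\epsilon^2)$.} Fix $i$. The variable $t_j=s_j-P_{ij}\zeta_{ij}/q_j$ is independent of $\zeta_{ij}$. It satisfies $\E t_j^2\le C\epsilon^2$ and $|\bar s_j-\bar t_j|\le C\min(1,|\zeta_{ij}|/n)$. Since $\E s_j=0$ and $\E[\zeta_{ij}\bar t_j]=0$,
\[
|\E[\xi_{ij}\bar s_j]|\le\E|\bar s_j-s_j|+\E|\zeta_{ij}(\bar s_j-\bar t_j)|\le C\epsilon^2 .
\]
Similarly,
\[
\E[\xi_{ij}^2\bar s_j^2]\le2\,\E s_j^2+4v\,\E t_j^2+4\,\E[\zeta_{ij}^2(\bar s_j-\bar t_j)^2]\le C(\epsilon^2+v\epsilon^2+v\cL).
\]
The variable $\xi_{ij}\bar s_j$ depends only on column $j$. So the terms of $y^u_i$ are independent, and their coefficients are $O(1/n)$. Therefore
\[
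\E(y_i^u)^2\le C\epsilon^4+\frac Cn(\epsilon^2+v\epsilon^2+v\cL)=o(\epsilon^2).
\]

\smallskip
\textbf{Step 3: Replacing $Q$ by $B$.} A direct calculation gives
\[
s^1_i(B)=(s_i-\bar s_i)-\bar s_is_i-(1-\bar s_i)y^1_i,\qquad s^h_i(B)=(1-\bar s_i)(s^h_i-y^h_i).
\]
By \eqref{eq:var}, \eqref{eq:trunc} and Steps 1--2, we have $\E\chi_1(B)^2=o(\epsilon^2)$ and $\E\chi_h(B)^2=O(\epsilon^2)$. Moreover $B\ge A/4$, and $B$ is a positive diagonal rescaling of $A$. On the event $\{\eta=0\}$, Lemma \ref{lem:second} thus applies to $B$ with $\eta'=0$. It gives
\begin{equation}\label{eq:QB}
\langle h,Q-B\rangle=o_\Prob(\epsilon^2).
\end{equation}

\smallskip
\textbf{Step 4: The bias.} Since $hP$ has zero margins,
\[
\langle h,B-A\rangle=-\sum_ip_i\bar s_is^h_i-\sum_jq_j\bar s_js^h_j+\sum_ip_i\bar s_iy^h_i .
\]
The last sum is $o_\Prob(\epsilon^2)$, by Cauchy--Schwarz and Step 2. For the first sum, \eqref{eq:trunc} and Step 1 give
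\[
\E[\bar s_is^h_i]=\E[s_is^h_i]+o(\epsilon^2)=\frac1{p_i^2}\sum_jh_{ij}P_{ij}^2v_{ij}+o(\epsilon^2).
\]
Its terms are independent. Comparing $|s_i|$ with $|s_i^h|$ shows that $(\bar s_is^h_i)^2\le\Psi(s_i)+\Psi(s^h_i)$. Hence the first sum has variance $o(\epsilon^2/n)=o(v/n^2)$. The second sum is symmetric. Together with \eqref{eq:gh} and \eqref{eq:QB}, this yields
\begin{equation}\label{eq:expansion}
\langle g,Q-P\rangle=\langle h,A-P\rangle-\sum_{i,j}h_{ij}P_{ij}^2v_{ij}\Bigl(\frac1{p_i}+\frac1{q_j}\Bigr)+o_\Prob\Bigl(\frac{\sqrt v+v}n\Bigr).
\end{equation}

\smallskip
\textbf{Step 5: Passing to the limit.} Restore the index $k$. Let $g_k$ be the step function of cell averages of $g$, let $h_k$ be the step function with values $h_{ij}$, and let $W_k$ be the density of $P_k$. Then $g_k\to g$ in $L^2$. By Lemma \ref{lem:cost} and \eqref{eq:det}, the $W_k$ are uniformly bounded above and away from zero, and $W_k\to W$ in $L^1$.

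Put $e_k=h_k-h_\infty$, which is bounded in $L^2$. The function $e_k-(g_k-g)$ is additive, while $h_kW_k-h_\infty W$ has zero margins. Their product therefore integrates to zero, which gives
\[
\iint e_k^2W_k=\iint(h_kW_k-h_\infty W)(g_k-g)-\iint h_\infty(W_k-W)e_k .
\]
The right side tends to zero, by Cauchy--Schwarz and dominated convergence. So $h_k\to h_\infty$ in $L^2$.

On each cell, $W_k=mnP_{ij}$, and the densities of $\mu_k$ and $\nu_k$ are $mp_i$ and $nq_j$. It follows that
\[
\frac{\sqrt{mn}}v\sum_{i,j}h_{ij}P_{ij}^2v_{ij}\Bigl(\frac1{p_i}+\frac1{q_j}\Bigr)\to\mathfrak b(g),\qquad
\frac{mn}v\sum_{i,j}h_{ij}^2P_{ij}^2v_{ij}\to\Sigma(g).
\]
Finally, put $Z_k=\sqrt{mn/v}\,\langle h,A-P\rangle$. This is a sum of independent centered variables $z_{ij}$ with $|z_{ij}|\le C|\zeta_{ij}|/(n\sqrt v)$, and its variance tends to $\Sigma(g)$. By \eqref{eq:lind},
\[
\sum_{i,j}\E\bigl[z_{ij}^2\min(1,|z_{ij}|)\bigr]\le C\cL_k\to0 .
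\]
The Lindeberg--Feller theorem shows that $Z_k$ converges in law to $\mathcal N(0,\Sigma(g))$. Multiplying \eqref{eq:expansion} by $\sqrt{mn}$ completes the proof.
\end{proof}

\end{document}
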